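\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[]{A short proof of the Hermite-Hadamard inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain and let $f$ be a convex function that is nonnegative on $\partial \Omega$. Steinerberger proved that the mean of $f$ over $\Omega$ is at most $2\pi^{-1/2} n^{n+1}$ times its mean over $\partial \Omega$. We give a short, self-contained proof of
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \leq \frac{n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1}.$$
It uses only the one-dimensional inequality along parallel chords, the divergence theorem and an average over directions. The constant $n$ was previously reached by Larson, for the larger class of subharmonic functions, through estimates for the torsion function and the heat kernel. We also show that $n$ is already optimal for convex functions.
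\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction.} The graph of a convex function $g:[a,b] \rightarrow \mathbb{R}$ lies below its secant. Integrating this fact gives the Hermite-Hadamard inequality
\begin{equation} \label{eq:hh}
\int_a^b g(t) \, dt \leq \frac{b-a}{2} \left( g(a) + g(b) \right).
\end{equation}
For $n \geq 2$, let $c_n$ be the smallest constant such that
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \leq \frac{c_n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1}$$
for all bounded convex domains $\Omega \subset \mathbb{R}^n$ and all convex $f$ with $f \big|_{\partial \Omega} \geq 0$. Here $\mathcal{H}^k$ is Hausdorff measure, $|\Omega|$ is the volume and $|\partial \Omega|$ is the surface area. Pasteczka \cite{past} observed that the constant 1 fails in general. Steinerberger \cite[Theorem 1]{stein} proved that $c_n \leq 2\pi^{-1/2} n^{n+1}$ and asked for the value of $c_n$. His proof applies convexity along the chords parallel to the shortest axis of the John ellipsoid.

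Two further proofs have appeared since. Beck, Brandolini, Burdzy, Henrot, Langford, Larson, Smits \& Steinerberger \cite{beck} showed that $n - 1 \leq c_n \leq 2n^{3/2}$. Their argument for convex functions \cite[\S 3.1]{beck} is the simplest earlier one that we know. It applies \eqref{eq:hh} in the direction of minimal width, bounds the width by the inradius using Steinhagen's theorem, and then bounds the inradius by $n|\Omega|/|\partial \Omega|$. Larson \cite{larson} obtained the constant $n$ for all nonnegative subharmonic functions and proved that it is sharp in that class. His proof combines Sperb's gradient estimate for the torsion function with a heat kernel comparison of Ba\~nuelos \& Kr\"oger.

The purpose of this note is to show that convex functions require none of these tools. If all directions are used at once, there is no good direction to be found, so the theorems of John and Steinhagen drop out. The constant that results is the optimal one.

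\subsection{Results.} Functions are defined on $\overline{\Omega}$ and need not be continuous up to the boundary. Their boundary values are understood to be measurable, so that the boundary integral has a meaning.

\begin{theorem} \label{thm:main}
Let $\Omega \subset \mathbb{R}^n$ be a bounded convex domain and let $f:\overline{\Omega} \rightarrow \mathbb{R}$ be convex with $f \big|_{\partial \Omega} \geq 0$. Then
$$ \frac{1}{|\Omega|} \int_{\Omega} f \, d\mathcal{H}^n \leq \frac{n}{|\partial \Omega|} \int_{\partial \Omega} f \, d\mathcal{H}^{n-1}.$$
\end{theorem}

Since $n \leq 2\pi^{-1/2} n^{n+1}$, this contains \cite[Theorem 1]{stein}. The boundary need not be smooth and $f$ may be negative inside $\Omega$. The inequality itself also follows from Larson's theorem applied to $\max(f,0)$; what is new is the proof. It uses convexity along lines and does not cover the subharmonic functions treated in \cite{beck, larson, stein}.

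The examples in \cite{larson} are harmonic functions on flat simplices, and so they leave $c_n$ between $n-1$ and $n$. Powers of an affine function close this gap. We have not seen this stated elsewhere.

\begin{theorem} \label{thm:sharp}
The constant in Theorem \ref{thm:main} cannot be lowered: $c_n = n$ for all $n \geq 2$.
\end{theorem}

\section{Proof of Theorem 1}

\subsection{Outline.} Let $\nu$ be the outer unit normal, which exists almost everywhere on $\partial \Omega$. Applying \eqref{eq:hh} to the chords in direction $v$ bounds the integral over $\Omega$ by a boundary integral with weight $|\langle v, \nu \rangle|$. We keep this weight instead of bounding it by 1. The divergence theorem shows that its total mass compensates for the length of the chords, and the weight becomes constant when averaged over $v$.

Each step has a precedent. The use of parallel chords comes from \cite{stein, beck}, and the loss caused by discarding the weight is pointed out in \cite[\S 3.1]{beck}. Inequality \eqref{eq:volume} below is the classical bound for the product of a chord and a projection (see Rogers \& Shephard \cite{rs}); we prove it in the way one usually proves $\mbox{inradius}(\Omega) |\partial \Omega| \leq n |\Omega|$, with a segment in place of the ball. The average over $v$ is the one behind Cauchy's surface area formula. Myroshnychenko, Ryabogin, Tatarko \& Yaskin \cite{mrty} recently used the same average over chord directions, for linear functions, to bound the distance between the centroids of $\Omega$ and $\partial \Omega$.

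\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}
\draw [very thick] (0,0) ellipse (2.4cm and 1.2cm);
\draw [dashed] (-0.6,-1.162) -- (-0.6,1.162);
\draw [dashed] (-1.2,-1.039) -- (-1.2,1.039);
\draw [dashed] (-1.8,-0.794) -- (-1.8,0.794);
\draw [ultra thick] (0,-1.2) -- (0,1.2);
\filldraw (0,0) circle (0.06cm);
\node at (0.35,0) {$m$};
\draw (2.77,0.312) -- (-0.27,1.832);
\filldraw (1.697,0.849) circle (0.06cm);
\node at (1.55,0.55) {$y$};
\draw [thick, ->] (1.697,0.849) -- (2.01,1.475);
\node at (2.5,1.5) {$\nu(y)$};
\draw [thick, ->] (-3,-0.4) -- (-3,0.4);
\node at (-3.25,0) {$v$};
\end{tikzpicture}
\end{center}
\caption{Chords in direction $v$. Both ends of the longest one lie on the inner side of every tangent hyperplane.}
\end{figure}

\subsection{Proof of Theorem 1.}
\begin{proof}
The function $f$ is continuous in $\Omega$ and bounded below by an affine function, so its integral over $\Omega$ is defined. We may assume that its boundary integral is finite. Fix a unit vector $v$. Let $L$ be the length of a longest segment in $\overline{\Omega}$ parallel to $v$, and let $m$ be the midpoint of that segment.

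\medskip
\emph{1. Chords.} In orthonormal coordinates with $v = e_n$ we have
$$\Omega = \left\{ (x,t) : x \in P, ~ a(x) < t < b(x) \right\},$$
where $P \subset \mathbb{R}^{n-1}$ is the projection of $\Omega$, $a$ is convex, $b$ is concave and $0 < b - a \leq L$. The graphs of $a$ and $b$ are disjoint, locally Lipschitz pieces of $\partial \Omega$, and on each of them $dx = |\langle v, \nu \rangle| \, d\mathcal{H}^{n-1}$. Thus \eqref{eq:hh} and $f \big|_{\partial \Omega} \geq 0$ give
\begin{equation} \label{eq:chords}
\int_{\Omega} f \, d\mathcal{H}^n \leq \frac{L}{2} \int_P \big( f(x,a(x)) + f(x,b(x)) \big) \, dx \leq \frac{L}{2} \int_{\partial \Omega} f \, |\langle v, \nu \rangle| \, d\mathcal{H}^{n-1}.
\end{equation}

\emph{2. Volume.} By convexity, $\langle y - z, \nu(y) \rangle \geq 0$ for all $z \in \overline{\Omega}$ and all $y \in \partial \Omega$ at which the normal exists. The two choices $z = m \pm \frac{L}{2} v$ yield $\frac{L}{2} |\langle v, \nu(y) \rangle| \leq \langle y - m, \nu(y) \rangle$. Hence, by the divergence theorem,
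\begin{equation} \label{eq:volume}
\frac{L}{2} \int_{\partial \Omega} |\langle v, \nu \rangle| \, d\mathcal{H}^{n-1} \leq \int_{\partial \Omega} \langle y - m, \nu(y) \rangle \, d\mathcal{H}^{n-1}(y) = n |\Omega|.
\end{equation}

\emph{3. Averaging.} Multiply \eqref{eq:chords} by $\int_{\partial \Omega} |\langle v, \nu \rangle| \, d\mathcal{H}^{n-1}$ and use \eqref{eq:volume} to eliminate $L$. For every unit vector $v$, this leaves
$$ \int_{\partial \Omega} |\langle v, \nu \rangle| \, d\mathcal{H}^{n-1} \int_{\Omega} f \, d\mathcal{H}^n \leq n |\Omega| \int_{\partial \Omega} f \, |\langle v, \nu \rangle| \, d\mathcal{H}^{n-1}.$$
Now integrate over $v \in \mathbb{S}^{n-1}$. By rotational symmetry, $\int_{\mathbb{S}^{n-1}} |\langle v, \nu \rangle| \, dv$ is a positive number that does not depend on the unit vector $\nu$. It cancels from both sides, and we obtain
\[ |\partial \Omega| \int_{\Omega} f \, d\mathcal{H}^n \leq n |\Omega| \int_{\partial \Omega} f \, d\mathcal{H}^{n-1}. \qedhere \]
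\end{proof}

\section{Proof of Theorem 2}

This section is not needed for Theorem \ref{thm:main}. As in the examples of \cite{beck, larson, mrty}, we let the domain flatten.

\begin{proof}
Let $h(x) = 1 - x_1 - \dots - x_{n-1}$ and let $T \subset \mathbb{R}^{n-1}$ be the simplex on which $x_1, \dots, x_{n-1}$ and $h$ are all positive. For $\varepsilon > 0$ and an integer $k \geq 1$, consider
$$ \Omega_{\varepsilon} = \left\{ (x,t) : x \in T, ~ 0 < t < \varepsilon h(x) \right\} \qquad \mbox{and} \qquad f(x,t) = h(x)^k.$$
Then $\Omega_{\varepsilon}$ is a simplex, and $f$ is convex on its closure with $0 \leq f \leq 1$. Dirichlet's integral gives
$$ M_j := \int_T h^j \, dx = \frac{j!}{(j+n-1)!} \qquad \mbox{for}~j = 0, 1, 2, \dots$$
The mean of $f$ over $\Omega_{\varepsilon}$ equals $M_{k+1}/M_1$. The bottom and top facets are graphs over $T$ with area elements $dx$ and $\sqrt{1 + (n-1)\varepsilon^2} \, dx$, and the other facets have total area $O(\varepsilon)$. The mean of $f$ over $\partial \Omega_{\varepsilon}$ therefore tends to $M_k/M_0$ as $\varepsilon \rightarrow 0$. It follows that
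$$ c_n \geq \frac{M_{k+1}}{M_1} \cdot \frac{M_0}{M_k} = n \cdot \frac{k+1}{k+n}.$$
Letting $k \rightarrow \infty$ gives $c_n \geq n$, and Theorem \ref{thm:main} gives $c_n \leq n$.
\end{proof}

\end{document}
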